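\documentclass[aps,prd,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\la{\langle}
\def\ra{\rangle}
\def\kp{{\bf k}_\perp}
\begin{document}
\title{Conformal Limit and Pion Form Factor: Sharp Bounds for Arbitrary Fock Content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive bounds on the pion form factor that hold in every light-front quark model with kinematic spin and a one-body Dirac current, for any wave function and any number of constituents. The form factor never exceeds the charge-weighted average of the monopole $M_0^2/(M_0^2+Q^2)$, where $M_0$ is the free invariant mass, and this monopole cannot be lowered. If $M_0^2\le s_0$, the form factor is at most $s_0^2/Q^4$ times the mean absolute charge, again with the best constant. A $1/Q^2$ law requires $\la M_0^2\ra=\infty$. For massless quarks, a valence state maximizes the form factor at every $Q^2$ among all states with a given mass distribution, and the maximum is an AdS/CFT form factor of twist three. In particular, the massless Gaussian model of Choi and Ji falls as $1/Q^4$, and not as the reported $1/Q^2$. We obtain its coefficient in closed form, including the effect of a running quark mass.
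\end{abstract}
\maketitle

\section{Introduction}

The pion form factor is the standard test of when an exclusive process becomes perturbative. One-gluon exchange in perturbative QCD (PQCD) gives $F(Q^2)\sim\alpha_s/Q^2$~\cite{LB}, but the overlap of nonperturbative wave functions~\cite{DYW} is large at accessible momentum transfers~\cite{ILS}. In the AdS/CFT approach this overlap alone produces $1/Q^2$~\cite{BdT}, and it does so through the endpoint region~\cite{Ra}. One may ask whether a light-front quark model (LFQM) with spin-1/2 constituents does the same in the conformal limit of massless quarks.

Both answers are found in the literature. From a numerical study of their Gaussian model~\cite{CJ99}, Choi and Ji~\cite{CJ} reported $1/Q^2$ when the Jacobi factor is included and $1/Q^4$ when it is omitted. A $1/Q^2$ law for massless quarks is also stated in Ref.~\cite{Kei}, where it is attributed to Terent'ev. Krutov, Troitsky and collaborators obtain the same power in an instant-form model with a different current~\cite{KT}.

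On the other hand, local duality~\cite{NR} and meromorphization~\cite{Ra} give $1/Q^4$ for spin-1/2 quarks. Desplanques~\cite{Des} found that a one-body current misses the QCD power even when the wave function has a one-gluon-exchange tail. Carbonell {\em et al.}~\cite{CDKM} traced the QCD power to a component of the wave function that depends on the orientation of the light front. Closest to the present work is the dispersion representation of the two-body overlap~\cite{Mel}, whose known spectral density falls as $1/Q^4$ at fixed invariant masses. All these results concern $q\bar q$ states, and most of them concern particular wave functions.

In this work we settle the question for arbitrary wave functions and arbitrary Fock content, by means of inequalities valid at every $Q^2$. Let $M_0$ be the free invariant mass of the constituents. Let $\la\cdots\ra$ be an average weighted with their absolute charges, and put ${\cal N}=\la1\ra$. A valence pair with any number of gluons has ${\cal N}=1$. For the pion in the isospin limit we prove the following.

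(a) $|F(Q^2)|\le\la M_0^2/(M_0^2+Q^2)\ra$, and the function being averaged cannot be lowered.

(b) If $M_0^2\le s_0$, then $|F(Q^2)|\le{\cal N}s_0^2/Q^4$, and the constant is the best possible.

(c) If $\la M_0^2\ra$ is finite, then $Q^2F(Q^2)\to0$. No lower moment of $M_0$ suffices.

(d) For massless quarks, higher Fock states cannot raise $F$ above its value in the valence state with the same charge-weighted distribution of $M_0$.

We are not aware of earlier bounds of this kind, even for two constituents. They show that the $1/Q^2$ law of Ref.~\cite{CJ} does not follow from the formula used there, and that neither a running mass nor additional soft constituents can restore it.

Section II reduces the overlap for any spectator system to a two-dimensional integral. Section III proves (a)--(c). Section IV proves (d) and works out the Gaussian model. Section V extends (c) to unequal quark masses, and Section VI gives our conclusions.

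\section{Pion Form Factor in LFQM}

We consider a spin-zero meson whose Fock states contain any number of quarks, antiquarks and neutral constituents such as gluons. Two assumptions define the class of models.

(A1) The spin is kinematic. In each Fock sector the wave function is invariant under a simultaneous proper Lorentz transformation of the on-shell momenta and helicities of all constituents.

(A2) The form factor is the matrix element of the plus component of the one-body Dirac current at $q^+=0$, with ${\bf q}_\perp^2=Q^2$.

Light-front wave functions are always invariant under light-front boosts. Thus (A1) says only that the state is rotationally invariant in the rest frame of its free constituents. This is the Bakamjian--Thomas construction~\cite{BT}, which the Melosh rotation and the Jacobi factor implement in Ref.~\cite{CJ}.

A {\em channel} $c$ consists of a Fock sector, a choice of active quark or antiquark with mass $m$ and charge $e_c$, and a value $\mu$ of the invariant mass of all the spectators. The symbol $\sum_c$ includes the integral over $\mu^2$. Let $p$ and $p'$ be the on-shell momenta of the active quark before and after the scattering, and let $l$ be the total spectator momentum. For active helicity $h$, the wave function $\Psi_{ch}(p,l)$ is a vector in the space of spectator helicities and relative momenta. The inner product $(\,,)$ of this space is defined with the invariant phase-space measure. The overlap formula~\cite{DYW} is
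\begin{equation}\label{DY}
F=\sum_c e_cF_c,\qquad
F_c=\int\frac{dx\,d^2\kp}{\pi x(1-x)}\sum_h\big(\Psi_{ch}(p',l),\Psi_{ch}(p,l)\big),
\end{equation}
where $x$ and $\kp$ are the plus-momentum fraction and the transverse momentum of the active quark.

Put $s=M_0^2=(p+l)^2$. In the rest frame of $p+l$, let the active quark have energy $E$, momentum $p_*$ and speed $V=p_*/E$. We also use
\begin{equation}
\epsilon=2\sqrt s\,E=s+m^2-\mu^2,\qquad \rho=\frac{2p_*}{\sqrt s}=\frac{\epsilon V}{s}.
\end{equation}
Primes denote the same quantities at $s'=(p'+l)^2$. All integrals over $s$ and $s'$ start at $(m+\mu)^2$.

By (A1), $\|\Psi_c\|^2=\sum_h(\Psi_{ch},\Psi_{ch})$ depends only on $s$. The radial measure is $d^2\kp=\pi x(1-x)ds$, and at fixed $s$ the fraction $x$ covers an interval of length $\rho$. The probability density of $s$ in the channel is therefore $f_c^2(s)=\rho\|\Psi_c\|^2$, with $f_c\ge0$. We define
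\begin{equation}
\la X\ra=\sum_c|e_c|\int ds\,f_c^2\,X,\qquad w(s)=\sum_c|e_c|f_c^2(s),
\end{equation}
and assume that ${\cal N}=\la1\ra$ is finite.

For a pion with $m_u=m_d$, every channel satisfies
\begin{equation}\label{mass}
\mu\ge m .
\end{equation}
Indeed, a light active quark leaves behind at least one antiquark, and a heavier sea quark leaves behind its own antiparticle. The same holds for active antiquarks. Equation~(\ref{mass}) is assumed in Sections III and IV and removed in Section V.

We now carry out the integrals in Eq.~(\ref{DY}) at fixed $s$ and $s'$. Let $P=p+l$, $P'=p'+l$ and $q=P'-P$, so that $q^2=-Q^2$. Let $n$ be the null vector with $n\cdot a=a^+/P^+$. Since $\bar u_{h'}(p')\,n\cdot\gamma\,u_h(p)=2x\delta_{h'h}$, the helicity sum in Eq.~(\ref{DY}) equals $n\cdot j/x$, where
\begin{equation}
j^\nu=\frac12\sum_{h',h}\bar u_{h'}(p')\gamma^\nu u_h(p)\,\big(\Psi_{ch'}(p',l),\Psi_{ch}(p,l)\big).
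\end{equation}
By (A1), $j^\nu$ is a four-vector function of $p$, $p'$ and $l$ that does not depend on $n$.

Next we insert delta functions fixing $s$ and $s'$. We use $\delta(s-M_0^2)=x\,\delta((P-l)^2-m^2)$, where now $P^2=s$, and the same identity for the final state. With $dx\,d^2\kp/(1-x)=d^3l/l^0$, this gives
\begin{equation}\label{cov}
F_c=\frac1\pi\int ds\,ds'\int\frac{d^3l}{l^0}\,\delta\big((P-l)^2-m^2\big)\,\delta\big((P'-l)^2-m^2\big)\;n\cdot j .
\end{equation}
The inner integral is Lorentz invariant. We evaluate it in the Breit frame
\begin{equation}\label{breit}
P=\bar E(1,0,0,-b),\quad P'=\bar E(1,0,0,b'),\quad
\bar E=\frac{\sqrt\lambda}{2Q},\quad b=\frac{Q^2+s'-s}{\sqrt\lambda},\quad b'=\frac{Q^2+s-s'}{\sqrt\lambda},
\end{equation}
where
\begin{equation}\label{lam}
\lambda=(s+s'+Q^2)^2-4ss'=Q^4+2Q^2(s+s')+(s-s')^2=(Q^2+s'-s)^2+4sQ^2 .
\end{equation}
The delta functions fix $l^0$ and $l^z$, with Jacobian $2\sqrt\lambda$, and leave an integral over the azimuth. The azimuthal average of $j^\nu$ has no transverse part. The conditions $n\cdot q=0$ and $n\cdot P=1$ give $n^z=0$ and $n^0=1/\bar E$. Hence
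\begin{equation}\label{j0}
F_c=\int ds\,ds'\,\frac{\Theta}{\sqrt\lambda}\,\frac{j^0}{\bar E},
\end{equation}
where $\Theta$ is the indicator function of the kinematically allowed region.

In this frame the active quark has $p^z=-p'^z=-Q/2$ and
\begin{equation}\label{p0}
p^0=p'^0=\frac{s+s'+Q^2+2m^2-2\mu^2}{4\bar E},\qquad
m^2+p_T^2=\frac{D}{4\bar E^2},\qquad D=\epsilon\epsilon'+(m^2-\mu^2)Q^2,
\end{equation}
with $p_T$ its momentum transverse to the Breit axis. The condition $p_T^2\ge0$ gives $\Theta=\theta(Q^2D-m^2\lambda)$. The $2\times2$ helicity matrix $\Gamma=\frac12\bar u(p')\gamma^0u(p)$ obeys
\begin{equation}
\Gamma^\dagger\Gamma=\tfrac14\,\bar u(p)\gamma^0(p'\cdot\gamma+m)\gamma^0u(p)=(m^2+p_T^2)\,{\bf 1}.
\end{equation}
Whatever the spins and relative momenta of the spectators, the Cauchy--Schwarz inequality then gives $|j^0|\le(m^2+p_T^2)^{1/2}f_cf_c'/\sqrt{\rho\rho'}$. We arrive at the basic inequality
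\begin{equation}\label{basic}
|F_c|\le\int ds\,ds'\,f_c(s)\,{\cal K}_c(s,s')\,f_c(s'),\qquad
{\cal K}_c=\frac{2Q^2\sqrt D\;\Theta}{\lambda^{3/2}\sqrt{\rho\rho'}} .
\end{equation}
It is convenient to write
\begin{equation}\label{kernels}
{\cal K}_c={\cal L}_c\sqrt{\frac{D}{\epsilon\epsilon'}},\qquad
{\cal L}_c=\frac{{\cal C}\,\Theta}{\sqrt{VV'}},\qquad
{\cal C}=\frac{2Q^2\sqrt{ss'}}{\lambda^{3/2}} .
\end{equation}
If $\mu\ge m$, then ${\cal K}_c\le{\cal L}_c$.

The valence model saturates Eq.~(\ref{basic}). For $\mu=m$ and a radial wave function $\phi_R$, Eq.~(4) of Ref.~\cite{CJ} reads
\begin{equation}\label{val}
F=\int\frac{dx\,d^2\kp}{\pi x(1-x)}\,\frac{\chi^*(s')\chi(s)}{\sqrt{\rho\rho'}}\,S,\qquad
S=\frac{m^2+\kp\cdot\kp'}{\sqrt{m^2+\kp^2}\sqrt{m^2+\kp'^2}} .
\end{equation}
Here $\kp'=\kp+(1-x){\bf q}_\perp$, and $\chi=\sqrt{\pi p_*/2}\;\phi_R$ absorbs the Jacobi factor. In terms of $s$ and $s'$,
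\begin{equation}\label{xS}
xS=\frac{x(s+s'+Q^2)-Q^2}{2\sqrt{ss'}} .
\end{equation}
The azimuthal average replaces $x=n\cdot p$ by $p^0/\bar E=Q^2(s+s'+Q^2)/\lambda$. It therefore replaces $xS$ by $2Q^2\sqrt{ss'}/\lambda$, and we recover the known representation~\cite{Mel}
\begin{equation}\label{exact}
F=\int ds\,ds'\,\chi^*(s')\,{\cal L}(s,s')\,\chi(s)\qquad(\mbox{valence state},\ \mu=m).
\end{equation}
For spinless quarks, $S=1$ and the average of $xS$ tends to one at large $Q^2$. For spin-1/2 quarks the average is only $2\sqrt{ss'}/Q^2$. This cancellation removes the $1/Q^2$ term, and Eq.~(\ref{basic}) controls it for every spectator system.

We need two further kinematic facts. The first holds for all masses:
\begin{equation}\label{sum}
\int ds'\,\frac{2Q^2\,\Theta}{\lambda^{3/2}}=\frac Vs\,\Phi,\qquad \Phi=\frac{4E^2}{4E^2+Q^2}.
\end{equation}
To prove it, go to the rest frame of $P$, where $q=Q(b,\hat{\bf q})/\sqrt{1-b^2}$. The mass-shell condition $2p\cdot q=Q^2$ can be met by some direction of ${\bf p}$ exactly when $|Eb-\frac Q2\sqrt{1-b^2}|\le p_*$. Write
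\begin{equation}
b=\sin\alpha,\qquad E=R\cos\alpha_0,\qquad Q/2=R\sin\alpha_0,\qquad p_*=R\sin\alpha_1,
\end{equation}
with $|\alpha|<\pi/2$. Since $p_*\le E$, we have $\alpha_0+\alpha_1\le\pi/2$, and the condition becomes $|\alpha-\alpha_0|\le\alpha_1$. Thus $b$ covers an interval of length $2\cos\alpha_0\sin\alpha_1=2V\Phi$. Equation~(\ref{sum}) follows from $db/ds'=4sQ^2/\lambda^{3/2}$.

The second fact holds for $\mu\ge m$. Wherever $\Theta=1$,
\begin{equation}\label{vel}
ss'\ge\mu^2Q^2,\qquad V\ge b',\qquad V'\ge b .
\end{equation}
The first inequality follows from $ss'\ge\epsilon\epsilon'\ge m^2\lambda/Q^2+(\mu^2-m^2)Q^2$ and $\lambda\ge Q^4$. For the second, Eqs.~(\ref{breit}) and (\ref{p0}) give $2p^0\le\bar E(1+bb')$ and $Q=\bar E(b+b')$. The initial quark therefore moves along $-z$ with velocity
\begin{equation}
\frac{Q}{2p^0}\ge\frac{b+b'}{1+bb'} .
\end{equation}
The momentum $P$ moves along $-z$ with velocity $b$. By the addition law of velocities, the quark has velocity at least $b'$ along $-z$ in the rest frame of $P$. The third inequality follows by exchanging the initial and final states.

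\section{Bounds on Soft and Hard Contributions}

Equation~(\ref{sum}) says that the positive function $g=\sqrt{V/s}$ satisfies
\begin{equation}\label{eig}
\int ds'\,{\cal L}_c(s,s')\,g(s')=\Phi(s)\,g(s).
\end{equation}
We apply the Schur test~\cite{Schur}. For $f_1,f_2\ge0$, write $f_1(s)f_2(s')=[f_1(s)\sqrt{g'/g}\,]\,[f_2(s')\sqrt{g/g'}\,]$ and use the Cauchy--Schwarz inequality with weight ${\cal L}_c$. The result is
\begin{equation}\label{schur}
\int ds\,ds'\,f_1(s){\cal L}_cf_2(s')\le\Big(\int ds\,\Phi f_1^2\Big)^{1/2}\Big(\int ds\,\Phi f_2^2\Big)^{1/2}.
\end{equation}
For $\mu\ge m$ we have ${\cal K}_c\le{\cal L}_c$ and $2E\le M_0$. Summing over channels gives our first main result,
\begin{equation}\label{mono}
\boxed{\;|F(Q^2)|\le\Big\la\frac{4E^2}{4E^2+Q^2}\Big\ra\le\Big\la\frac{M_0^2}{M_0^2+Q^2}\Big\ra\;}
\end{equation}

This bound is optimal for every $m$ and $Q$, already among valence states, for which $2E=M_0$. Take the unnormalized function $\chi=g$ on an interval $I=(s_1,s_2)$ and $\chi=0$ elsewhere. Equations~(\ref{exact}) and (\ref{eig}) give
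\begin{equation}\label{defect}
\int_I ds\,\Phi g^2-F=\int_Ids\int_{s'\notin I}ds'\,\frac{2Q^2\Theta}{\lambda^{3/2}}
\le\frac{s_1}{Q^2}+\int_0^\infty\frac{2Q^2\,t\,dt}{(t^2+2Q^2s_2)^{3/2}}
=\frac{s_1}{Q^2}+Q\sqrt{\frac2{s_2}} .
\end{equation}
For $s'<s_1$ we used Eq.~(\ref{sum}) with $s$ and $s'$ exchanged. For $s'>s_2$ we used $\lambda\ge t^2+2Q^2s_2$, where $t=s'-s$. Suppose that Eq.~(\ref{mono}) held with some $\Phi_1(s)\le\Phi(s)$ in place of the monopole. Then $\int_I(\Phi-\Phi_1)g^2ds$ would be at most the right side of Eq.~(\ref{defect}). Letting $s_1\to0$ and $s_2\to\infty$ shows that $\Phi_1=\Phi$ almost everywhere above threshold. This proves (a).

For a $\pi^+$ made of $u\bar d$ and any number of gluons, $F(0)={\cal N}=1$. Jensen's inequality and the limit $Q\to0$ of Eq.~(\ref{mono}) then give
\begin{equation}\label{radius}
|F(Q^2)|\le\frac{\la M_0^2\ra}{\la M_0^2\ra+Q^2},\qquad
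r_\pi^2\ge\frac32\la E^{-2}\ra\ge6\la M_0^{-2}\ra .
\end{equation}
Any such model with pointlike quarks and charge radius $r_\pi=0.66$ fm must have $\la E^{-2}\ra^{-1/2}>0.36$ GeV.

To find the behavior at large $Q^2$, we divide the integral~(\ref{basic}) into a soft region, $|s-s'|\le\frac34Q^2$, and a hard region, which is its complement. In the hard region at least one of the two wave functions is probed at $M_0^2>\frac34Q^2$.

In the soft region $b$ and $b'$ are positive. Put $a=|s-s'|/Q^2$. Equation~(\ref{vel}) gives $VV'\ge bb'=Q^4(1-a^2)/\lambda$, and Eq.~(\ref{lam}) gives $\lambda\ge Q^4(1+a)^2$. Hence
\begin{equation}\label{soft}
{\cal K}_c\le\frac{2\sqrt{ss'}}{Q^4}\,\frac{\Theta}{(1+a)^2\sqrt{1-a^2}}\le\frac{2\sqrt{ss'}}{Q^4}\,\Theta .
\end{equation}
The last step holds because $\ln[(1+a)^2\sqrt{1-a^2}]$ is concave, zero at $a=0$ and positive at $a=3/4$.

For the hard region it suffices to consider $s'>s$. There $V'\ge b\ge Q^2/\sqrt\lambda$ and $\lambda\ge4s'Q^2$, so that
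\begin{equation}\label{hard}
{\cal K}_c^2\le\frac sV\,\frac{2Q^2\Theta}{\lambda^{3/2}}\cdot\frac{2Q^2s'}{\lambda^{3/2}V'}
\le\frac sV\,\frac{2Q^2\Theta}{\lambda^{3/2}}\cdot\frac1{2Q^2},\qquad
\int_{s'>s}ds'\,{\cal K}_c^2\le\frac{\Phi}{2Q^2}\le\frac{s}{2Q^4}.
\end{equation}
We apply the Cauchy--Schwarz inequality to the $s'$ integral in the hard region, and to the sum over channels in both regions. Including the mirror region $s>s'$, we obtain
\begin{equation}\label{split}
\boxed{\;|F(Q^2)|\le\frac{2G^2}{Q^4}+\frac{\sqrt2\,G}{Q^2}\Big\la\theta\big(M_0^2-\tfrac34Q^2\big)\Big\ra^{1/2},\qquad
G=\int ds\,\sqrt{s\,w(s)}\;}
\end{equation}
Any excess of the form factor over $2G^2/Q^4$ thus requires a definite probability for constituents with invariant mass of order $Q$ or more.

Suppose now that $w(s)=0$ for $s>s_0$. If $s_0\le\frac34Q^2$, the second term of Eq.~(\ref{split}) vanishes, while $2G^2\le{\cal N}s_0^2$ by the Cauchy--Schwarz inequality. If instead $y=s_0/Q^2>3/4$, Eq.~(\ref{mono}) gives $|F|\le{\cal N}y/(1+y)\le{\cal N}y^2$. Therefore, at all $Q^2$,
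\begin{equation}\label{cut}
\boxed{\;|F(Q^2)|\le{\cal N}\,\frac{s_0^2}{Q^4}\;}
\end{equation}
For the massless valence state with $\chi=\sqrt{2s}/s_0$ below $s_0$, Eq.~(\ref{exact}) gives $Q^4F\to s_0^2$. This proves (b).

For a general state, split $f_c$ in Eq.~(\ref{basic}) at an arbitrary $s_0$. The proof of Eq.~(\ref{cut}) bounds the part with $s,s'\le s_0$. Equation~(\ref{schur}) with $\Phi\le s/Q^2$ bounds the remainder. Thus
\begin{equation}\label{nogo}
Q^2|F(Q^2)|\le{\cal N}\frac{s_0^2}{Q^2}+2\la M_0^2\ra^{1/2}\la M_0^2\,\theta(M_0^2-s_0)\ra^{1/2}.
\end{equation}
Letting first $Q\to\infty$ and then $s_0\to\infty$, we find that $Q^2F\to0$ whenever $\la M_0^2\ra<\infty$. The quark masses do not appear explicitly in Eq.~(\ref{nogo}). The conclusion therefore survives if the masses and wave functions vary with $Q$, provided that ${\cal N}$ stays bounded and the last average tends to zero uniformly in $Q$ as $s_0\to\infty$.

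The second moment is the exact threshold. Take the massless valence state with $\chi=\sqrt{s_1}/s$ for $s>s_1$ and $\chi=0$ below. All its moments $\la M_0^\gamma\ra$ with $0\le\gamma<2$ are finite. Setting $s=Q^2y^2$ and $s'=Q^2y'^2$ in Eq.~(\ref{exact}), we find by monotone convergence
\begin{equation}
Q^2F\to8s_1\int_0^\infty\!\!\int_0^\infty\frac{dy\,dy'}{[1+(y+y')^2]^{3/2}[1+(y-y')^2]^{3/2}}=4s_1 .
\end{equation}
This completes the proof of (c). The borderline tail is $\phi_R\sim p_*^{-5/2}$. The one-gluon-exchange tails $p_*^{-3}$ and $p_*^{-7/2}$ used in Ref.~\cite{Des} fall faster, which explains why they do not yield $1/Q^2$.

\section{Conformal Limit and Gaussian Model}

When all quarks are massless, $V=V'=1$ in every channel, and Eq.~(\ref{kernels}) gives ${\cal K}_c\le{\cal C}$. The kernel ${\cal C}$ is the same for all channels. Since $\sum_c|e_c|f_c(s)f_c(s')\le\sqrt{w(s)w(s')}$, we obtain
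\begin{equation}\label{conf}
\boxed{\;|F(Q^2)|\le\int ds\,ds'\,\sqrt{w(s)w(s')}\;\frac{2Q^2\sqrt{ss'}}{\lambda^{3/2}}\;}
\end{equation}
By Eq.~(\ref{exact}), the right side is ${\cal N}$ times the form factor of the valence state with $\chi=\sqrt{w/{\cal N}}$. A single valence state thus attains the bound at all $Q^2$ simultaneously, which proves (d).

The extremal form factor has an exact holographic form. Put $m=0$ and ${\bf t}=\kp/\sqrt{x(1-x)}$ in Eq.~(\ref{val}). Then $s={\bf t}^2$, $S=\hat{\bf t}\cdot\hat{\bf t}'$ and ${\bf t}'={\bf t}+{\bf q}_\perp\sqrt{(1-x)/x}$. We apply Parseval's theorem to the vector function $\hat{\bf t}\,\chi({\bf t}^2)$ and use the identity~\cite{BdT}
\begin{equation}
\int_0^1dx\,J_0\Big(Qz\sqrt{\tfrac{1-x}{x}}\Big)=QzK_1(Qz).
\end{equation}
The right side of Eq.~(\ref{conf}) becomes
\begin{equation}\label{ads}
\int_0^\infty dz\,z\,\varphi^2(z)\,QzK_1(Qz),\qquad
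\varphi(z)=\frac1{\sqrt2}\int ds\,J_1(z\sqrt s)\sqrt{w(s)} .
\end{equation}
This is the AdS form factor of Ref.~\cite{BdT} for the mode $z^2\varphi(z)$. If $G$ is finite, $\varphi\simeq Gz/\sqrt8$ at small $z$, so the mode has twist three and orbital angular momentum $L=1$. The conformal limit of the LFQM does correspond to an AdS form factor, but not to the twist-two one. At $m=0$ only the higher-helicity term $\kp\cdot\kp'$ survives in Eq.~(\ref{val}).

We can also determine the exact asymptotics for arbitrary Fock content and fixed masses. Suppose that $\la M_0^\gamma\ra<\infty$ for some $\gamma>4$. Then $G$ is finite by the Cauchy--Schwarz inequality, and the hard term in Eq.~(\ref{split}) is $o(Q^{-4})$. In the soft region, Eq.~(\ref{soft}) permits dominated convergence. By Eq.~(\ref{vel}), the integrand of a channel with $\mu>0$ vanishes once $Q^2>ss'/\mu^2$. Two or more spectators have $\mu>0$ except on a set of measure zero. Only a massless valence pair can therefore contribute, and
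\begin{equation}\label{limit}
\lim_{Q\to\infty}Q^4F(Q^2)=
\begin{cases}2\,\big|\int ds\,\sqrt s\,\chi(s)\big|^2,& m_u=m_d=0,\\[2pt] 0,& m_u=m_d>0.\end{cases}
\end{equation}
Here $\chi$ is the valence amplitude, normalized to the valence probability.

We now turn to the Gaussian model of Ref.~\cite{CJ}, with $\phi_R=(\pi^{3/2}\beta^3)^{-1/2}e^{-p_*^2/2\beta^2}$. It has
\begin{equation}
\chi_m(s)=\frac{(s-4m^2)^{1/4}}{2\pi^{1/4}\beta^{3/2}}\,e^{-(s-4m^2)/8\beta^2},\qquad\la M_0^2\ra=6\beta^2+4m^2 .
\end{equation}
Let $m=m(Q^2)$ be a bounded running mass for which $\xi=\lim_{Q\to\infty}mQ/4\beta^2$ exists, possibly with $\xi=\infty$. Since $\chi_m\le e^{m^2/2\beta^2}\chi_0$, the hard region is exponentially small and dominated convergence applies in the soft region.

If $\xi=\infty$, then $\Theta\to0$ and $Q^4F\to0$. Otherwise $m\to0$ and $Q^4{\cal L}\to2\sqrt{ss'}\,\theta(ss'-16\beta^4\xi^2)$ almost everywhere. We put $s=4\beta^2re^{y}$ and $s'=4\beta^2re^{-y}$, and use $\int dy\,e^{-r\cosh y}=2K_0(r)$. In all cases the result is
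\begin{equation}\label{gauss}
\lim_{Q\to\infty}Q^4F(Q^2)=\frac{256\,\beta^4}{\sqrt\pi}\int_\xi^\infty dr\,r^{5/2}K_0(r).
\end{equation}
For massless quarks, and for any mass that falls faster than $1/Q$, this is
\begin{equation}
F(Q^2)\simeq\frac{2^{19/2}\,\Gamma(7/4)^2}{\sqrt\pi}\,\frac{\beta^4}{Q^4}\approx\frac{345\,\beta^4}{Q^4}.
\end{equation}
The model with the Jacobi factor thus falls as $1/Q^4$, contrary to Ref.~\cite{CJ}. A running mass can only reduce the coefficient.

The disagreement is not confined to asymptotic momenta. For $m=0$ and the values $\beta=0.17$--$0.18$ GeV used there, Eq.~(\ref{radius}) gives $Q^2F<6\beta^2<0.2$ GeV$^2$ at every $Q^2$. The twist-two holographic Gaussian with scale $\kappa=0.4$ GeV gives instead $Q^2F\to4\kappa^2=0.64$ GeV$^2$~\cite{Ra}.

\section{Unequal Quark Masses}

Channels with $m>\mu$ occur for the kaon, for heavy mesons, and for the pion when isospin is broken. In these channels $\sqrt D\le\sqrt{\epsilon\epsilon'}+mQ$ and $\epsilon\le2s$. Together with $\lambda\ge Q^4$, this gives
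\begin{equation}\label{uneq}
{\cal K}_c\le{\cal L}_c+\frac{2m\sqrt{ss'}}{Q^3}\,{\cal B},\qquad
{\cal L}_c\le\frac{4ss'}{Q^4}\,{\cal B},\qquad
{\cal B}=\frac{\Theta}{\sqrt{s\rho\,s'\rho'}} .
\end{equation}

To bound ${\cal B}$, consider $\eta=\ln(l^0+|{\bf l}|)$ in the rest frame of the active quark. There $s=m^2+\mu^2+2ml^0$ and $2m|{\bf l}|=s\rho$, so that $d\eta=ds/(s\rho)$. The boost between the rest frames of $p$ and $p'$ has rapidity $2\sigma$, where $\sinh\sigma=Q/2m$. It changes $\eta$ by at most $2\sigma$. Hence $\int ds'\,\Theta/(s'\rho')\le4\sigma$, and the Schur test with $g=(s\rho)^{-1/2}$ shows that ${\cal B}$ has norm at most $4\sigma$. Therefore
\begin{equation}\label{three}
|F_c|\le\frac{8\,{\rm arsinh}(Q/2m)}{Q^3}\int ds\,f_c^2(s)\,s\Big(m+\frac{2s}{Q}\Big).
\end{equation}

Consider any spin-zero meson with finitely many flavors of fixed mass. If $\la M_0^\gamma\ra<\infty$ for some $\gamma>4$, Eqs.~(\ref{split}) and (\ref{three}) give $F=O(Q^{-3}\ln Q)$.

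If only $\la M_0^2\ra$ is finite, we still have $Q^2F\to0$. The second term in the first inequality of Eq.~(\ref{uneq}) contributes $O(Q^{-3}\ln Q)$. The kernel ${\cal L}_c$ obeys Eq.~(\ref{schur}) with $\Phi\le4s/Q^2$, and it contributes $O(Q^{-4}\ln Q)$ when $s,s'\le s_0$. The splitting that led to Eq.~(\ref{nogo}) then applies unchanged. Statement (c) thus holds for all quark masses.

The power three cannot be improved uniformly in the wave function. Take a valence pseudoscalar with $m>0$ and a massless spectator, and put $\nu=s-m^2$. The exact kernel, from Eq.~(33) of Ref.~\cite{Mel}, is
\begin{equation}
\frac{2Q^2(ss'-m^4)\sqrt{ss'}}{\lambda^{3/2}\,\nu\nu'}\;\theta\big(2\sigma-|\ln(\nu/\nu')|\big).
\end{equation}
As $\nu,\nu'\to0$, it becomes a convolution in the variable $\ln\nu$. Choose $\chi\propto\nu^{-1/2}$ on an interval that is long in $\ln\nu$ and close to threshold. In the limit,
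\begin{equation}
F_c\to\frac{4m^4}{Q(Q^2+4m^2)^{3/2}}\int_{-2\sigma}^{2\sigma}dt\,\cosh\frac t2=\Big(1+\frac{Q^2}{4m^2}\Big)^{-3/2}.
\end{equation}
This is the known extremal Isgur--Wise function~\cite{LOR}. It shows that Eq.~(\ref{cut}) needs the condition $\mu\ge m$. We have not determined whether the logarithm in Eq.~(\ref{three}) can be removed.

\section{Summary and Conclusion}

We have bounded the light-front overlap for a spin-zero meson with any number of constituents. Lorentz invariance of the wave function reduces the problem to the charge density of one quark in the Breit frame. That density is proportional to the transverse mass of the quark and does not grow with $Q$. The spectators enter the bound only through their invariant mass.

For the pion this yields the optimal monopole bound~(\ref{mono}), the radius inequality~(\ref{radius}), and the $1/Q^4$ bounds~(\ref{split}) and (\ref{cut}). In the conformal limit the valence state is extremal at every $Q^2$, and its form factor is the twist-three AdS expression~(\ref{ads}). Equation~(\ref{gauss}) replaces the $1/Q^2$ law reported in Ref.~\cite{CJ}.

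These results do not conflict with PQCD, whose wave functions depend on the orientation of the light front and so violate (A1). Nor do they apply to the modified current of Ref.~\cite{KT}. They show that a light-front model can reach $1/Q^2$ only if it has an infinite $\la M_0^2\ra$, a spin structure that is not kinematic, or a current other than the one-body Dirac current.

\end{document}
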